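\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\e}{\varepsilon}
\newcommand{\Af}{\mathcal{A}_1}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Beyond the Airy$_1$ limit for the TASEP with periodic and quasi-periodic initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
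\maketitle \sloppy

\begin{abstract}
We study the continuous time totally asymmetric simple exclusion process (TASEP) started from an arbitrary periodic configuration. We find the kernel of its joint distributions as a single contour integral, and we expand these distributions around the Airy$_1$ process to all orders in $t^{-1/3}$. An explicit shift and shear remove the first correction. The remaining error is of order $t^{-2/3}$, and this is optimal. For the flat configuration of irrational density $\rho$, the bound $t^{-2/3}$ holds if and only if $|\rho-p/q|\geq c\,q^{-3}$ for some $c>0$ and all rationals $p/q$.
\end{abstract}

\section{Introduction}\label{SectIntro}

\emph{The TASEP and the Airy$_1$ process.} In the totally asymmetric simple exclusion process (TASEP) each site of $\Z$ holds at most one particle, and a particle whose right neighbor is vacant moves there at rate $1$. We write $x_k(t)$ for the position of particle $k$ at time $t$, with labels increasing to the left.

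For the alternating configuration $x_k(0)=-2k$, Sasamoto~\cite{Sas05} and Borodin, Ferrari, Pr\"ahofer and Sasamoto~\cite{BFPS07} wrote the joint distributions as Fredholm determinants and computed the kernel. They proved that the rescaled kernel converges pointwise to the one defining the Airy$_1$ process $\Af$. The one-point law of this process is~\cite{FS05}
\begin{equation}
F(s):=\Pb(\Af(0)\leq s)=F_1(2s),
\end{equation}
with $F_1$ the GOE Tracy-Widom distribution~\cite{TW96}.

The limit is by now understood in great generality. Configurations with one particle per period were solved in~\cite{BFP07}, in discrete time. Ferrari and Occelli~\cite{FO18} obtained $F_1$ for the flat configuration $x_k(0)=-\lfloor k/\rho\rfloor$ of any density $\rho$. Matetski, Quastel and Remenik~\cite{MQR21} expressed the kernel for general initial data through a random walk hitting problem, and proved convergence to the KPZ fixed point. The latter result has been extended to the partially asymmetric process~\cite{ACH24}. These are limit theorems without error terms.

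\vspace{0.5em}\emph{Finite time corrections.} Deviations from the limit laws are visible in experiments~\cite{TS10}. For one particle of the alternating configuration, Ferrari and Frings~\cite{FF11} showed at the level of the kernel that the first correction is a deterministic shift, after which the error is $\Or(t^{-2/3})$. This one-point law is also that of the top eigenvalue of a real Wishart matrix~\cite{BR01,FW20}. For such matrices Ma~\cite{Ma12} proved second order accuracy, and Bornemann~\cite{Bor24} derived further terms, finding order by order that they are linear in the derivatives of $F_1$. We know of no such matrix model for other patterns.

Here we treat the joint distributions for every periodic configuration. Theorem~\ref{ThmKernel} gives the kernel. Theorem~\ref{ThmExp} replaces convergence to $\Af$ by a complete asymptotic expansion, in which the term of order $t^{-1/3}$ is absent. To remove that term we shift the positions by a constant depending on the pattern, and we shear the argument of $\Af$. For one particle, Theorem~\ref{ThmOne} shows that the expansion is uniform on the whole line and that all its terms are linear in the derivatives of $F$. It also identifies the term of order $t^{-2/3}$, which is non-zero at every density.

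\vspace{0.5em}\emph{Universality of the corrections.} The term of order $t^{-2/3}$ depends only on the density, and smoothly so. One is therefore led to expect the bound $\Or(t^{-2/3})$ for the flat configuration of every density $\rho\in(0,1)$. This is false. By Theorem~\ref{ThmIrr}, for irrational $\rho$ the bound is equivalent to a Diophantine condition. It holds for almost every $\rho$, and it fails on a dense set. A complete expansion exists only for rational $\rho$.

\vspace{0.5em}\emph{Related methods.} The ratio of determinants in our kernel appears in the work of Baik and Liu on the TASEP on a ring~\cite{BL21}, see also~\cite{BLL26}. We control it with a random walk stopped at the initial configuration, an idea due to~\cite{MQR21}. We pass to Fourier variables in the manner of Bertola and Cafasso~\cite{BC12}, and we use loop equations of the kind known from the $O(n)$ matrix model~\cite{Kos89}. For flat configurations the shift contains Siegmund's overshoot constant~\cite{Sie79}. Arithmetic obstructions to Edgeworth expansions are known for sums of independent variables, see~\cite{DF23}.

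\vspace{0.5em}\emph{Outline.} Section~\ref{SectResults} contains the statements. The kernel is computed in Section~\ref{SectOrtho} and the expansion is proved in Section~\ref{SectAsympt}. Section~\ref{SectOne} deals with one particle and Section~\ref{SectIrr} with irrational densities. An arithmetic estimate is left to Appendix~\ref{AppSum}.

\section{Model and results}\label{SectResults}

The particles start at $x_k(0)=y_k$, where $y_{k+1}<y_k$. Set
\begin{equation}
e_k(w)=(1-w)^{-k}w^{y_k+k},\qquad f_{n,x}(w)=(1-w)^{n}w^{-x-n}e^{tw}.
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

\subsubsection*{Joint distributions}
We start from the following result, in which we have relabelled and rescaled the functions $\Psi$ and $\Phi$. Fredholm determinants are defined by their series.

\begin{thm}[\cite{BFPS07}, Theorem 2.1]\label{ThmBFPS}
Consider the TASEP with labels $k\geq1$. For $1\leq n_1<\ldots<n_m$ and integers $a_k$,
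\begin{equation}\label{eqDet}
\Pb\Big(\bigcap_{k=1}^m\{x_{n_k}(t)\geq a_k\}\Big)=\det(\Id-\chi_aK_t\chi_a)_{\ell^2(\{n_1,\ldots,n_m\}\times\Z)},
\end{equation}
where $\chi_a(n_k,x)=\Id(x<a_k)$ and
\begin{gather}
K_t(n,x;n',x')=-\phi(n,x;n',x')+\sum_{k=1}^{n'}\Psi^n_k(x)\Phi^{n'}_k(x'),\label{eqKgeneral}\\
\phi(n,x;n',x')=\frac{\Id(n<n')}{2\pi\I}\oint\frac{\dx w}{w}\frac{f_{n,x}(w)}{f_{n',x'}(w)},\qquad
\Psi^n_k(x)=\frac1{2\pi\I}\oint\frac{\dx w}{w}e_k(w)f_{n,x}(w).\nonumber
\end{gather}
The contours go anticlockwise around $0$ and leave $1$ outside. The functions $\Phi^n_1,\ldots,\Phi^n_n$ are the polynomials of degree less than $n$ with $\sum_x\Psi^n_k(x)\Phi^n_l(x)=\delta_{k,l}$ for $1\leq k,l\leq n$.
\end{thm}

We also use three standard consequences of the last passage representation~\cite{Jo00}. The probability (\ref{eqDet}) is non-decreasing in each $y_k$. The event $\{x_n(t)\geq a\}$ involves only the first $(a+n-k-y_k)_+$ jumps of the particles $k\leq n$, so particles with $y_k+k\geq a+n$ can be deleted. Finally, these jumps form a Young diagram, and reversing the paths in it gives
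\begin{equation}\label{eqReversal}
\Pb(x_n(t)\geq a)=\Pb\big(\xi_j(t)+y_{n-j}\geq a\textrm{ for all }j\geq0\big),
\end{equation}
where $\xi$ is the TASEP with $\xi_j(0)=-j$, $j\geq0$.

\subsubsection*{Periodic initial configurations}
Let $y_{k+N}=y_k-L$ for all $k\in\Z$, where $1\leq N<L$. Put
\begin{equation}
\rho=N/L,\quad \beta=1-\rho,\quad\gamma=\beta/\rho,\quad P(w)=(1-w)^Nw^{L-N},\quad\lambda_c=P(\beta).
\end{equation}
For $0<|\lambda|<\lambda_c$ the equation $P=\lambda$ has $N$ \emph{right roots} $v_1,\ldots,v_N$, with real part above $\beta$, and $L-N$ \emph{left roots}, with real part below $\beta$ (Lemma~\ref{LemRoots}). For $v=v_1$ define
\begin{equation}\label{eqR}
R(w,v)=\frac{\det[e_k(v_i)]_{1\leq k,i\leq N}\big|_{v_1\to w}}{\det[e_k(v_i)]_{1\leq k,i\leq N}},
\end{equation}
where in the numerator only $v_1$ is replaced. The denominator is not zero (Lemma~\ref{LemNonzero}).

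\begin{thm}\label{ThmKernel}
For every periodic initial configuration, (\ref{eqDet}) holds for all labels $n_1<\ldots<n_m$ with
\begin{equation}\label{eqKernel}
K_t(n,x;n',x')=-\phi(n,x;n',x')+\frac1{2\pi\I}\oint\dx v\sum_{w}\frac{P'(v)}{wP'(w)}R(w,v)\frac{f_{n,x}(w)}{f_{n',x'}(v)}.
\end{equation}
Here $v$ goes anticlockwise along the right component of any level set $\{|P|=r\}$, $0<r<\lambda_c$, and the sum is over the left roots of $P(w)=P(v)$.
\end{thm}

For $y_k=-2k$ one has $w=1-v$ and $R=1$, which gives the kernel of~\cite{BFPS07}.

\subsubsection*{Expansion around the scaling limit}
Let $v_1=\beta$ and let $v_2,\ldots,v_N$ be the roots of $P=\lambda_c$ with real part above $\beta$. Define real numbers $\pi_1,\ldots,\pi_N$ and $\eta_0$ by
\begin{equation}\label{eqEta}
\sum_{k=1}^N\pi_k\frac{e_k(v_i)}{e_k(\beta)}=\delta_{i,1}\quad(1\leq i\leq N),\qquad \eta_0=\sum_{k=1}^N\pi_k\Big(y_k+\frac k\rho\Big).
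\end{equation}
For example, $\eta_0=0$ if $y_k=-Lk$, while $\eta_0=1-1/\sqrt2$ if $N=2$, $L=4$, $y_1=-2$, $y_2=-3$. The scale and the shift are
\begin{equation}
\sigma=(2\beta\gamma t)^{1/3},\qquad\eta=\eta_0+\frac{2\rho-1}{3\rho}.
\end{equation}
To \emph{integers} $n_k,a_k$ we attach the rescaled variables
\begin{equation}\label{eqScaling}
s_k=\frac{\beta t-n_k/\rho-a_k+\eta}{\sigma},\qquad u_k=\frac{\beta\, n_k}{2\rho^2\sigma^2}+\frac{2-\rho}{6\rho}\,\frac{s_k}{\sigma}.
\end{equation}
The last term is the shear. We call $(n_k,a_k)_{k\leq m}$ \emph{$S$-admissible} if $|s_k|\leq S$ and $S^{-1}\leq u_{k+1}-u_k\leq S$ for all $k$. The label $n_1$ is arbitrary.

The Airy$_1$ process is defined by
\begin{equation}
G_0(u,s):=\Pb\Big(\bigcap_{k=1}^m\{\Af(u_k)\leq s_k\}\Big)=\det(\Id-\chi_sK_{\rm F_1}\chi_s)_{L^2(\{u_1,\ldots,u_m\}\times\R)},
\end{equation}
with $\chi_s(u_k,x)=\Id(x>s_k)$ and
\begin{equation}\label{eqAiry1}
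\begin{aligned}
K_{\rm F_1}(u,x;u',x')={}&-\frac{\Id(u<u')}{2\pi\I}\int e^{(u'-u)z^2+(x-x')z}\dx z\\
&+\frac1{2\pi\I}\int_{\cH}e^{z^3/3+(u'-u)z^2-(x+x')z}\dx z.
\end{aligned}
\end{equation}
The first contour is any vertical line and $\cH=\{\Re z^2=1,\ \Re z>0\}$. Both are oriented upwards.

\begin{thm}\label{ThmExp}
Fix a periodic initial configuration and $m\geq1$. There are smooth functions $G_2,G_3,\ldots$ such that, for all $J\geq2$ and $S\geq1$,
\begin{equation}\label{eqExp}
\Pb\Big(\bigcap_{k=1}^m\{x_{n_k}(t)\geq a_k\}\Big)=G_0(u,s)+\sum_{j=2}^{J-1}\sigma^{-j}G_j(u,s)+\Or(\sigma^{-J})
\end{equation}
as $t\to\infty$, uniformly over $S$-admissible data. The function $G_2$ depends on the configuration only through $\rho$. The same holds for $G_3$ and $G_4$ if $\sigma$ is computed with $t+t_0$ in place of $t$, for a suitable constant $t_0$.
\end{thm}

\begin{thm}\label{ThmOne}
For $m=1$ the expansion (\ref{eqExp}) is uniform over all $n_1,a_1\in\Z$. Each $G_j$, $j\geq2$, is a finite linear combination of $F',F'',\ldots$ with coefficients polynomial in $s$, and
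\begin{equation}\label{eqG2}
G_2(s)=\frac{2(1+4\gamma+\gamma^2)}{45}\,s^2F'(s)-\frac{4+\gamma+4\gamma^2}{90}\,F''(s).
\end{equation}
This is not a linear combination of $F'$ and $sF'$. Hence no change of centering and scale improves the rate $t^{-2/3}$.
\end{thm}

\noindent\textbf{Remark}: Taking differences in $a_1,\ldots,a_m$ in (\ref{eqExp}) gives a local limit theorem, with an expansion to all orders. Summing over $a_1$ in Theorem~\ref{ThmOne}, and bounding $x_n(t)-y_n$ by a Poisson variable, gives
\begin{equation}
\E\,x_n(t)=\beta t-n/\rho-\sigma\,\E\Af(0)+\eta-\tfrac12+\Or(t^{-1/3}).
\end{equation}

\subsubsection*{Irrational densities}
Consider the centered random walk started at $0$ with steps $+1$ and $-\gamma$, of probabilities $\beta$ and $\rho$. Let $H\in(0,1]$ be its first strictly positive value. Write $\|x\|$ for the distance from $x\in\R$ to $\Z$.

\begin{thm}\label{ThmIrr}
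Let $\rho\in(0,1)$ be irrational and $y_k=-\lfloor k/\rho\rfloor$.
\begin{enumerate}
\item[(a)] Suppose $\inf_{q\geq1}q^2\|q\rho\|>0$ and set $\eta_0=\E H^2/(2\E H)$. Then for all $m$ and $S$, uniformly over $S$-admissible data,
\begin{equation}\label{eqRate}
\Pb\Big(\bigcap_{k=1}^m\{x_{n_k}(t)\geq a_k\}\Big)=G_0(u,s)+\Or(t^{-2/3}).
\end{equation}
\item[(b)] Suppose $\inf_{q\geq1}q^2\|q\rho\|=0$. Then this uniform bound fails for $m=1$ and large $S$, whatever the shift $\eta=\eta(t)$.
\item[(c)] In either case, (\ref{eqExp}) with $m=1$, $J=4$ and large $S$ fails for all continuous functions $G_2,G_3$.
\end{enumerate}
\end{thm}

For $m\geq2$, and for irrational $\rho$, we do not prove uniformity as $S\to\infty$.

\section{Orthogonalization}\label{SectOrtho}
In this section we prove Theorem~\ref{ThmKernel}. For $\lambda=\lambda_c$ we count $\beta$ once among the right roots and once among the left roots.

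\begin{lem}\label{LemRoots}
For $0<|\lambda|\leq\lambda_c$ there are $N$ distinct right roots and $L-N$ distinct left roots, continuous in $\lambda$. They satisfy $|v|\geq\beta$ and $|w|\leq\beta$ respectively, with equality only at $\beta$. For $0<r<\lambda_c$ the set $\{|P|=r\}$ consists of a loop around $1$ and a loop around $0$.
\end{lem}
\begin{proof}
On the line $\Re w=\beta$ we have $|P(w)|\geq\lambda_c$, with equality only at $\beta$. So no root crosses this line for $|\lambda|<\lambda_c$, and the count is the one at $\lambda=0$. Since
\begin{equation}\label{eqLogDer}
\frac{P'(w)}{P(w)}=\frac{L(\beta-w)}{w(1-w)},
\end{equation}
the only multiple root is the double root $\beta$ at $\lambda_c$, where one root arrives from each side. If $\Re v>\beta$, then $|v|>\beta$. If $\Re w<\beta$, then $|1-w|>\rho$, which forces $|w|<\beta$. Finally, each component of $\{|P|<r\}$ is simply connected and contains a zero of $P$.
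\end{proof}

The next lemma allows us to push the contour up to the critical level.

\begin{lem}\label{LemNonzero}
For $0<|\lambda|\leq\lambda_c$ the matrix $[e_k(v_i)]_{1\leq k,i\leq N}$ is invertible.
\end{lem}
\begin{proof}
Suppose $\sum_ic_ie_k(v_i)=0$ for $1\leq k\leq N$. As $e_{k+N}=e_k/P$, this holds for all $k\in\Z$. The function
\begin{equation}
U(k,y)=\sum_{i=1}^Nc_i\Big(\frac{1-v_i}{\rho}\Big)^{-k}\Big(\frac{v_i}{\beta}\Big)^{y+k}
\end{equation}
then vanishes at all points $(k,y_k)$. It also satisfies
\begin{equation}
U(k,y)=\beta\,U(k,y+1)+\rho\,U(k-1,y+1).
\end{equation}
Run the random walk with these two steps from $(0,y)$, $y<y_0$. It can leave $\{y<y_k\}$ only at a point $(k,y_k)$. It does so almost surely, because $y+k/\rho$ performs a centered random walk and $y_k+k/\rho$ is bounded.

The $i$th term of $U$ has modulus $|c_i|\,|\lambda_c/\lambda|^{k/N}|v_i/\beta|^{y+k/\rho}$. This is bounded up to the exit time, since $k\leq0$ and $y+k/\rho\leq C$. Optional stopping gives $U(0,y)=0$ for all $y<y_0$. The $v_i$ are distinct, so all $c_i$ vanish.
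\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmKernel}]
First keep only the particles $k\geq1$. For $v=v_1$ let $d_l(v)$ be the $(1,l)$ entry of the inverse of $[e_k(v_i)]$. It does not depend on the order of $v_2,\ldots,v_N$, and
\begin{equation}
\sum_{i=1}^Ne_k(v_i)d_l(v_i)=\delta_{k,l},\qquad R(w,v)=\sum_{l=1}^Ne_l(w)d_l(v).
\end{equation}
By Lemma~\ref{LemNonzero}, $d_l$ is analytic in the right component of $\{0<|P|<\lambda_c\}$. It is meromorphic at $1$, since near $1$ the $v_i$ are analytic functions of $v$. Define
\begin{equation}
e^*_{l+jN}(v)=P(v)^{j-1}P'(v)d_l(v),\qquad 1\leq l\leq N,\ j\in\Z.
\end{equation}
The substitution $\lambda=P(v)$ on a loop around $1$ yields
\begin{equation}\label{eqDual}
\frac1{2\pi\I}\oint e_{k+j'N}(v)e^*_{l+jN}(v)\dx v=\frac{\delta_{k,l}}{2\pi\I}\oint\lambda^{j-j'-1}\dx\lambda=\delta_{k,l}\delta_{j,j'}.
\end{equation}
If $e^*_l$ has order $d$ at $1$, its pairing with $e_{d+1}$ is not zero. Thus $d=l-1$ for every $l\in\Z$. Therefore
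\begin{equation}
\Phi^n_l(x)=\frac1{2\pi\I}\oint\frac{e^*_l(v)}{f_{n,x}(v)}\dx v
\end{equation}
is a polynomial of degree less than $n$ for $1\leq l\leq n$, and is zero for $l>n$. For $k\leq n$ the series $\sum_x\Psi^n_k(x)/f_{n,x}(v)$ converges to $e_k(v)$ on the loop, by Laurent expansion at $0$. So (\ref{eqDual}) is the required orthogonality.

Extend the sum in (\ref{eqKgeneral}) to all $k\geq1$, and take level curves with $|P(v)|<|P(w)|<\lambda_c$ as contours. Then
\begin{equation}
\sum_{k\geq1}e_k(w)e_k^*(v)=R(w,v)\frac{P'(v)}{P(v)}\frac{P(w)}{P(w)-P(v)}.
\end{equation}
If $x+n$ is below a constant depending only on the configuration, the $w$-integrand has no pole at $0$. The residues at the left roots then give (\ref{eqKernel}).

Finally, replace $(n_k,a_k)$ by $(n_k+jN,a_k-jL)$. This changes neither the probability for the two-sided system nor the determinant of (\ref{eqKernel}). For large $j$ the condition on $x+n$ holds for all $x<a_k$, and the particles $k\leq0$ can be deleted.
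\end{proof}

\section{Asymptotic analysis}\label{SectAsympt}
We now prove Theorem~\ref{ThmExp}. Put $\e=1/\sigma$. All estimates which do not involve $R$ are uniform for $\rho$ in compact subsets of $(0,1)$. This will be needed in Section~\ref{SectIrr}.

Write $w=\beta e^p$ with $|\Im p|\leq\pi$, and set
\begin{equation}
M(p)=\big(1-\gamma(e^p-1)\big)e^{\gamma p},\qquad g(p)=e^p-1-p,\qquad\alpha=\frac{\beta}{2\rho^2}.
\end{equation}
Then $M(p)^N=P(w)/\lambda_c$ and $\ln M(p)=-\alpha p^2+\Or(p^3)$. By (\ref{eqScaling}),
\begin{equation}\label{eqV}
\frac{f_{n_k,x}(w)}{f_{n_k,x}(\beta)}=e^{-p(x-a_k+1/2)}V_k(p),\qquad V_k(p)=M(p)^{n_k}e^{t\beta g(p)+(\sigma s_k-\eta+1/2)p}.
\end{equation}

Near $0$ we use the coordinate $\zeta$ defined by $M(p(\zeta))=e^{-\alpha\zeta^2}$, $p(0)=0$, $p'(0)=1$. With $Y=e^{p}-1$, differentiation gives $Yp'=\zeta(1-\gamma Y)$. Solving this order by order,
\begin{equation}\label{eqTaylor}
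\begin{aligned}
Y(\zeta)&=\zeta+Y_2\zeta^2+Y_3\zeta^3+\ldots,& Y_2&=\frac{1-\gamma}3,& Y_3&=\frac{1-11\gamma+\gamma^2}{36},\\
p(\zeta)&=\zeta+p_2\zeta^2+p_3\zeta^3+\ldots,& p_2&=-\frac{2-\rho}{6\rho},& p_3&=\frac{1+\gamma+\gamma^2}{36}.
\end{aligned}
\end{equation}
The derivative of $g(p(\zeta))$ is $Yp'$, so
\begin{equation}\label{eqTheta}
\Theta(\zeta):=\frac{g(p(-\zeta))-g(p(\zeta))}{2\gamma}=\frac{\zeta^3}3+\frac{Y_3\zeta^5}5+\ldots
\end{equation}
We also put $h(\zeta)=p(\zeta)-p_2\zeta^2=\zeta+\Or(\zeta^3)$.

Let $\Gamma_+$ and $\Gamma_-$ be the right and left loops of $\{|M|=e^{-\alpha\e^2}\}$. Near $\beta$ they are given by $p=p(\pm\e z)$, $z\in\cH$. They are steep descent paths in the following sense.

\begin{lem}\label{LemSteep}
For small $\e$ and $\beta e^{p_\pm}\in\Gamma_\pm$,
\begin{equation}
\pm\Re p_\pm\geq\max\{\tfrac34\e,c|p_\pm|\},\qquad \Re\big(g(p_-)-g(p_+)\big)\leq C\e^3-c(|p_+|^3+|p_-|^3).
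\end{equation}
\end{lem}
\begin{proof}
On $\cH$ we have $\Re z\geq\max\{1,|z|/\sqrt2\}$, which gives the first bound near $\beta$. Elsewhere it follows from Lemma~\ref{LemRoots} and compactness.

On both loops $|w|=\beta e^q$ and $|1-w|=\rho e^{-\alpha\e^2-\gamma q}$, where $q=\Re p$ is bounded. Since $2\Re w=1+|w|^2-|1-w|^2$, we can write $\Re g(p)=\Lambda(q)$ with one function $\Lambda$ for both loops, and
\begin{equation}
\Lambda'(q)=\beta e^{2q}+\rho e^{-2\alpha\e^2-2\gamma q}-1\geq cq^2-C\e^2.
\end{equation}
Here we used that $\beta e^{2q}+\rho e^{-2\gamma q}-1$ is strictly convex with a double zero at $0$. Integrate from $\Re p_-$ to $\Re p_+$.
\end{proof}

As $|M|$ takes the same value on both loops, for admissible data we obtain
\begin{equation}\label{eqDecay}
|V_i(p_-)/V_j(p_+)|\leq C\exp\big(-ct(|p_+|^3+|p_-|^3)\big).
\end{equation}

Next we carry out the sums over positions in the Fredholm series. Define a complex measure $\mu$ on quadruples $\omega=(i,j,p_-,p_+)$, $1\leq i,j\leq m$, as the sum of two parts. The \emph{reflected part} lives on the pairs $v=\beta e^{p_+}\in\Gamma_+$, $w=\beta e^{p_-}\in\Gamma_-$ with $P(w)=P(v)$. The \emph{free part} lives on $i<j$ and $p_-=p_+=p$, with $\Re p=-\e i/(2m)$ and $|\Im p|\leq\pi$. They are given respectively by
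\begin{equation}\label{eqMu}
\frac{\sigma}{2\pi\I}\frac{P'(v)}{wP'(w)}R(w,v)\frac{V_i(p_-)}{V_j(p_+)}\dx v\qquad\textrm{and}\qquad-\frac{\sigma}{2\pi\I}\frac{V_i(p)}{V_j(p)}\dx p.
\end{equation}
Set
\begin{equation}
B(\omega,\omega')=\frac{\e\,\delta_{j,i'}}{2\sinh\frac12(p_+-p'_-)},\qquad
D(\mu)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int\det[B(\omega_a,\omega_b)]_{a,b\leq n}\,\dx\mu^{\otimes n}.
\end{equation}

\begin{lem}\label{LemFourier}
The probability (\ref{eqDet}) equals $D(\mu)$. For any other measure $\mu'$ on the same set, with $|\cdot|$ the total variation norm,
\begin{equation}\label{eqLip}
|D(\mu)-D(\mu')|\leq|\mu-\mu'|\exp\big(C(1+|\mu|+|\mu'|)^2\big).
\end{equation}
\end{lem}
\begin{proof}
After conjugation by $f_{n,x}(\beta)$, the kernel $K_t(n_i,x;n_j,x')$ is the integral of
\[
\e\,e^{-p_-(x-a_i+1/2)+p_+(x'-a_j+1/2)}
\]
against the $(i,j)$ component of $\mu$. If $j=i'$, then $\Re(p_+-p'_-)\geq\e/(4m)$, by Lemma~\ref{LemSteep} and the choice of the free contours. Expand each minor of $K_t$ over permutations. The sum over each position converges absolutely, and
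\begin{equation}
\sum_{x<a_j}e^{(p_+-p_-')(x-a_j+1/2)}=\frac1{2\sinh\frac12(p_+-p_-')}.
\end{equation}
This gives $D(\mu)$. We also get $|B|\leq4m$, so (\ref{eqLip}) follows from Hadamard's inequality.
\end{proof}

Call a reflected pair \emph{principal} if $p_\pm=p(\pm\zeta)$ with $\zeta$ small. Fix a small $\delta$ and a smooth cutoff $0\leq\theta\leq1$, equal to $1$ on $|p|\leq\delta/2$ and supported in $|p|<\delta$. Let $\mu_\loc$ consist of the principal pairs and the free part, multiplied by $\theta(p_+)$.

\begin{prop}\label{PropLocal}
Suppose that in $\mu_\loc$ the factor $R$ is replaced by $e^{r(\zeta)}$, where $r$ is analytic, odd, and $r'(0)=-2\eta_0$. Then $D(\mu_\loc)=\cG(\e,u,s)$ for a function $\cG$ which is smooth for $0\leq\e\leq\e_0$ and admissible $(u,s)$. Its derivatives are bounded in terms of $S$ and of a bound for $r$ on a fixed disc. Moreover
\begin{equation}
\cG(0,u,s)=G_0(u,s),\qquad\partial_\e\cG(0,u,s)=0.
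\end{equation}
\end{prop}
\begin{proof}
Write $p_\pm=p(\e z_\pm)$. Thus $z_\pm=\pm z$ for a principal pair and $z_\pm=z$ in the free part. Move the factors $\sqrt{p'(\e z_\pm)}$ from the measure to the rows and columns of $B$. The non-zero entries become
\begin{equation}\label{eqEntry}
\frac{\kappa(\e z_+,\e z'_-)}{z_+-z_-'},\qquad\kappa(\zeta,\zeta')=\frac{(\zeta-\zeta')\sqrt{p'(\zeta)p'(\zeta')}}{2\sinh\frac12(p(\zeta)-p(\zeta'))}.
\end{equation}
The function $\kappa$ is analytic, symmetric and equal to $1$ on the diagonal. Hence it has no linear term.

For a principal pair, $P'(v)\dx v/(wP'(w))=\dx p_-$, and $z$ runs downwards along $\cH$. The shear in (\ref{eqScaling}) says that $u_k=\alpha n_k\e^2-p_2s_k\e$. By (\ref{eqV}), the two measures become, apart from the cutoff and with upward orientation,
\begin{gather}
\exp\Big((u_j-u_i)z^2+\frac{s_ih(-\e z)-s_jh(\e z)}{\e}+\frac{\Theta(\e z)}{\e^3}+\psi(\e z)\Big)\frac{\dx z}{2\pi\I},\label{eqW1}\\
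-\exp\Big((u_j-u_i)z^2+(s_i-s_j)\frac{h(\e z)}{\e}\Big)\frac{\dx z}{2\pi\I},\label{eqW2}
\end{gather}
where
\begin{equation}
\psi(\zeta)=r(\zeta)+\frac12\ln\frac{p'(-\zeta)}{p'(\zeta)}+\big(\eta-\tfrac12\big)\big(p(\zeta)-p(-\zeta)\big).
\end{equation}
The function $\psi$ is odd, and $\psi'(0)=-2\eta_0-2p_2+2\eta-1=0$ by the choice of $\eta$. So $\psi(\zeta)=\Or(\zeta^3)$.

These formulas define $\cG$ for real $\e,u,s$. To have fixed contours, parametrize the free variables by $\tilde z=p/\e$, which runs over the line $\Re\tilde z=-i/(2m)$. Then $z=\tilde z-p_2\e\tilde z^2+\Or(\e^2\tilde z^3)$.

For small $\delta$, the weights (\ref{eqW1}) and (\ref{eqW2}) are at most $Ce^{-c|z|^2}$ on the support of the cutoff, and the entries (\ref{eqEntry}) are bounded there. Derivatives in $\e,u,s$ only produce factors of polynomial growth in the $z$'s. By Hadamard's inequality, a derivative of order $J$ of the $n$th term is at most $C_J^n\,n^{J+n/2}/n!$. Hence $\cG$ is smooth up to $\e=0$.

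At $\e=0$ we get the series that the proof of Lemma~\ref{LemFourier} produces from the kernel (\ref{eqAiry1}), with integrals in place of geometric sums. Thus $\cG(0,u,s)=G_0(u,s)$.

For fixed $z$, none of (\ref{eqEntry}), (\ref{eqW1}), (\ref{eqW2}) has a term linear in $\e$. The first derivative at $\e=0$ therefore comes only from the motion of the free contours. If $I$ denotes the integrand at $\e=0$, this derivative is the sum of $-p_2\,\partial_{\tilde z}(\tilde z^2I)$ over the free variables. Its integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExp}]
By Lemmas~\ref{LemRoots} and~\ref{LemNonzero}, $R$ is bounded on the reflected pairs, uniformly in $\e$. Also $|P'(w)|\geq c\e$ on $\Gamma_-$. Since $P$ is two-to-one near $\beta$, every pair with $p_+$ and $p_-$ both small is principal. By (\ref{eqDecay}), the reflected part of $\mu-\mu_\loc$ has norm $\Or(e^{-ct})$. On the free contours $|M(p)|\geq1+c$ for $|p|\geq\delta/2$, and $n_j-n_i\geq c\sigma^2$. So the free part of $\mu-\mu_\loc$ has norm $\Or(e^{-c\sigma^2})$. By Lemma~\ref{LemFourier} we may replace $\mu$ by $\mu_\loc$.

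Let $\Delta(\zeta)=\det[e_k(v_i)]$, where $v_1=\beta e^{p(\zeta)}$ and $v_2,\ldots,v_N$ are the other right roots for $\lambda=\lambda_ce^{-N\alpha\zeta^2}$. These other roots are simple at $\lambda_c$, so they are analytic and even in $\zeta$. Thus
\begin{equation}
R=\Delta(-\zeta)/\Delta(\zeta)
\end{equation}
on principal pairs, and $\Delta(0)\neq0$ by Lemma~\ref{LemNonzero}. From
\begin{equation}\label{eqek}
e_k(\beta e^p)=e_k(\beta)M(p)^{-k}e^{p(y_k+k/\rho)}
\end{equation}
and Cramer's rule we get $\Delta'(0)/\Delta(0)=\eta_0$. Proposition~\ref{PropLocal} applies, and (\ref{eqExp}) is Taylor's formula for $\cG$.

The pattern enters $\cG$ only through $\psi(\e z)=\Or(\e^3)$, so $G_2$ depends only on $\rho$. Computing $\sigma$ with $t+t_0$ replaces $\psi$ by $\psi-2\beta\gamma t_0\Theta$. For one value of $t_0$ this odd function is $\Or(\zeta^5)$, which proves the last claim.
\end{proof}

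\section{One-point distribution}\label{SectOne}
Let $m=1$. There is no free part, and the matrix (\ref{eqEntry}) is a Cauchy matrix in the variables $Y(\pm\e z_a)$, up to row and column factors. Set $\ell(\zeta,\zeta')=\ln\frac{Y(\zeta)-Y(\zeta')}{\zeta-\zeta'}$ and
\begin{equation}
Q(\zeta,\zeta')=\tfrac12\big(\ell(\zeta,\zeta')+\ell(-\zeta,-\zeta')-\ell(\zeta,-\zeta')-\ell(-\zeta,\zeta')\big).
\end{equation}
This function is odd in each variable, with leading term $2(Y_3-Y_2^2)\zeta\zeta'$. By Cauchy's formula, the determinant of (\ref{eqEntry}) equals
\begin{equation}\label{eqCauchy}
\mathcal C(z)\exp\Big(\sum_{a,b}Q(\e z_a,\e z_b)\Big),\qquad\mathcal C(z)=\prod_a\frac1{2z_a}\prod_{a<b}\Big(\frac{z_a-z_b}{z_a+z_b}\Big)^2.
\end{equation}

\begin{lem}\label{LemUniform}
For $S\geq1$ and $-S\leq s\leq S^2$ we have $|\partial_\e^J\cG|\leq C_Je^{C_0S^3}$, where $C_0$ does not depend on $J$.
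\end{lem}
\begin{proof}
Cut $\cH$ into the arcs $A=\{r_A\leq|z|<2r_A,\ \pm\Im z\geq0\}$ with $r_A=1,2,4,\ldots$, and let $n_A$ be the number of variables on $A$. Since $|\arg z|<\pi/4$, all ratios in $\mathcal C$ have modulus at most $1$. Within one arc they have modulus at most $e^{-c}$. Therefore $|\mathcal C|\leq\exp(-c\sum_An_A(n_A-1))$.

On the support of the cutoff, the sum in (\ref{eqCauchy}) is at most $C(\sum_A\e r_An_A)^2\leq C\delta^2\sum_An_A^2$ in modulus. The weight (\ref{eqW1}) is at most $e^{CS|z|-c|z|^3}$, where for $s>0$ we use $\Re(p_+-p_-)>0$. The $J$ derivatives produce a factor bounded by a polynomial in $S$ and $\sum_a|z_a|$, hence by $C_J\exp(S+\sum_a|z_a|)$. For small $\delta$ the differentiated integrand is thus at most
\begin{equation}
C_Je^S\prod_A\exp\big(n_A(CSr_A-cr_A^3)-cn_A^2\big)\prod_ae^{-c|z_a|^3}.
\end{equation}
The factor of $A$ is at most $\exp(CS^2r_A^2)$, and it is at most $1$ once $r_A^2\geq CS$. So the first product is at most $e^{CS^3}$. Integrate the second product and sum over $n$.
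\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOne}]
Let $X_k=\sum_az_a^k$. For a polynomial $W$ in $X_1,X_3,X_5,\ldots$ define
\begin{equation}
\langle W\rangle=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{\cH^n}W\,\mathcal C(z)\,e^{X_3/3-2sX_1}\prod_a\frac{\dx z_a}{2\pi\I}.
\end{equation}
Then $\langle X_1^l\rangle=(-\frac12)^lF^{(l)}(s)$. The exponent in (\ref{eqW1}) is odd in $z$, and $Q$ is odd in each variable. Hence $G_j=\langle W_j\rangle$, where $W_j$ is a polynomial in $s$ and the odd power sums, each monomial of which contains a power sum.

Apply $\sum_a\partial_{z_a}z_a^{2k+1}$, $k\geq0$, to the integrand. The result integrates to zero. Moreover
\begin{equation}
\frac1{\mathcal C}\sum_a\partial_{z_a}\big(z_a^{2k+1}\mathcal C\big)=\sum_{a,b}\Big(\frac{z_a^{2k+1}-z_b^{2k+1}}{z_a-z_b}-\frac{z_a^{2k+1}+z_b^{2k+1}}{z_a+z_b}\Big)=2\sum_{l}X_lX_{2k-l},
\end{equation}
where the quotients are read as polynomials and $l$ is odd with $0<l<2k$. We obtain
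\begin{equation}\label{eqLoop}
\langle X_{2k+3}W\rangle=\Big\langle2sX_{2k+1}W-2\sum_lX_lX_{2k-l}W-\sum_{j\textrm{ odd}}jX_{j+2k}\frac{\partial W}{\partial X_j}\Big\rangle.
\end{equation}
The right side has lower degree in the $z$'s, and each of its monomials contains a power sum. By induction, $\langle W_j\rangle$ is a combination of the $\langle X_1^l\rangle$, $l\geq1$, with polynomial coefficients.

By (\ref{eqTaylor}), (\ref{eqTheta}) and (\ref{eqCauchy}),
\begin{equation}
W_2=\tfrac15Y_3X_5-2sp_3X_3+2(Y_3-Y_2^2)X_1^2.
\end{equation}
Equation (\ref{eqLoop}) gives $\langle X_3\rangle=-sF'$ and $\langle X_5\rangle=-2s^2F'-\frac12F''$. So
\begin{equation}
G_2=\big(2p_3-\tfrac25Y_3\big)s^2F'+\big(\tfrac25Y_3-\tfrac12Y_2^2\big)F'',
\end{equation}
which is (\ref{eqG2}).

We now use known consequences of the Painlev\'e formula for $F_1$~\cite{TW96,BBD08}. As $s\to-\infty$, $F$ and its derivatives are $\Or(e^{-c|s|^3})$. As $s\to\infty$, $1-F$ and its derivatives are $\Or(e^{-cs^{3/2}})$, and $F''/F'\sim-2\sqrt s$. In particular $F''/F'$ is not a polynomial, so $G_2$ is not in the span of $F'$ and $sF'$.

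It remains to prove uniformity. Given $J$, let $S=(b\ln t)^{1/3}$ with $b$ a large constant. For $-S\leq s\leq S^2$, Lemma~\ref{LemSteep} gives $|\mu|+|\mu_\loc|\leq e^{CS^{3/2}}=t^{o(1)}$ and $|\mu-\mu_\loc|=\Or(e^{-ct})$. By (\ref{eqLip}) the probability is $\cG+\Or(e^{-ct})$.

Expand $\cG$ to an order $J'\geq J+3C_0b$. By Lemma~\ref{LemUniform} the remainder is $\Or(\e^J)$. So are the terms of order $J\leq j<J'$, because each $G_j$ is bounded. This proves (\ref{eqExp}) on $[-S,S^2]$. If $b$ is large, the right side of (\ref{eqExp}) is $\Or(\e^J)$ for $s\leq1-S$ and is $1+\Or(\e^J)$ for $s\geq S^2-1$. Monotonicity of the probability in $a_1$ extends (\ref{eqExp}) to all $s$.
\end{proof}

\section{Flat configurations of arbitrary density}\label{SectIrr}
Theorem~\ref{ThmIrr} rests on an estimate for rational densities which is uniform in the period. When the period grows, many left roots come close to $\beta$, and the non-principal pairs are no longer negligible.

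\begin{prop}\label{PropRational}
Let $\rho=N/L$, in lowest terms, lie in a fixed compact subset of $(0,1)$, and let $N\leq t^{30}$. Take $y_k=-\lfloor k/\rho\rfloor$ and $\eta_0=\frac{\E H^2}{2\E H}-\frac1{2N}$. For large $t$ and $S$-admissible data,
\begin{equation}\label{eqRational}
\Big|\Pb\Big(\bigcap_{k=1}^m\{x_{n_k}(t)\geq a_k\}\Big)-G_0(u,s)\Big|\leq\frac C{t^{2/3}}+\frac C{t^{1/3}}\sum_{1\leq k\leq N/2}\frac{e^{-ct\|k/\rho\|^{3/2}}}k,
\end{equation}
with constants independent of $N$ and $L$.
\end{prop}
\begin{proof}
\emph{A formula for $R$.} Fix $v=\beta e^{p_+}\in\Gamma_+$ and put $\nu=M(p_+)$. Let $\beta e^p$ be any root of $P=P(v)$. We have $M(p+2\pi\I k)=M(p)e^{2\pi\I k/\rho}$, and $N,L$ are coprime. So there is a unique $k\in(-N/2,N/2]$ such that $q=p+2\pi\I k$ satisfies $M(q)=\nu$. We call $k$ the index of the root.

By (\ref{eqek}), $e_l(\beta e^p)=e_l(\beta)\nu^{-l}e^{q(y_l+l/\rho)}$. For $1\leq l\leq N$ the numbers $y_l+l/\rho$ run through $0,\frac1N,\ldots,\frac{N-1}N$. Thus (\ref{eqR}) is a ratio of Vandermonde determinants, that is, a Lagrange interpolation polynomial in the variable $e^{q/N}$.

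Let $T$ be the number of negative steps made by the walk before it reaches $H$, and set
\begin{equation}
A(q)=1-\E\big(\nu^Te^{qH}\big).
\end{equation}
This is a non-zero polynomial of degree at most $N$ in $e^{q/N}$. The equation $M(q)=\nu$ means $\beta e^q+\rho\nu e^{-\gamma q}=1$. For a right root we have $\Re q>0$, so the corresponding exponential martingale is bounded until the walk reaches $H$. By optional stopping, $A$ vanishes at all $N$ right roots. Consequently, for a left root $w=\beta e^{p_-}$ of index $k$,
\begin{equation}\label{eqRA}
R(w,v)=\frac{A(p_-+2\pi\I k)}{A'(p_+)\,N(e^{d/N}-1)},\qquad d=p_--p_++2\pi\I k.
\end{equation}

\emph{Estimates for $A$.} A centered walk with bounded steps and variance bounded below stays non-positive for $n$ steps with probability at most $Cn^{-1/2}$. Hence $\E|1-x^T|\leq C|1-x|^{1/2}$ for $|x|\leq1$. On $\Gamma_\pm$ we have $|1-M(p)|\leq C|p|^2$. Since $H+T/\rho$ is an integer, it follows that
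\begin{gather}
|A(p_-+2\pi\I k)|=\big|1-\E\big(M(p_-)^Te^{p_-H}\big)\big|\leq C|p_-|,\label{eqA1}\\
A'(p_+)=-\E H+\Or(|p_+|),\qquad A''(p_+)=-\E H^2+\Or(|p_+|).\label{eqA2}
\end{gather}
The Wiener-Hopf factorization~\cite[XVIII.3]{Fel71} reads
\begin{equation}
1-\beta e^q-\rho\nu e^{-\gamma q}=A(q)\big(1-\E(\nu^{T'}e^{qH'})\big),\qquad\Re q\geq0,
\end{equation}
where $(T',H')$ refers to the first weak descending ladder epoch. For $0<\nu<1$ this is the usual identity for a defective step distribution, and it extends analytically to $|\nu|<1$. The last factor has modulus at most $2$. Differentiating at $q=p_+$ gives $|A'(p_+)|\geq|v-\beta|/(2\rho)$. Together with (\ref{eqA2}) and $\E H\geq\beta$, this shows that $|A'(p_+)|\geq c$ on $\Gamma_+$.

\emph{The three kinds of pairs.} By (\ref{eqLogDer}), $|P'(v)/P'(w)|\leq C|p_+|/|p_-|$. Therefore
\begin{equation}\label{eqAmp}
\Big|\frac{P'(v)}{wP'(w)}R(w,v)\Big|\leq\frac{C|p_+|}{N|e^{d/N}-1|}.
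\end{equation}
As $\Re d\leq-\e$, the right side is at most $C\sigma$. There are $\Or(t^{30})$ left roots. By (\ref{eqDecay}), the pairs with $|p_+|+|p_-|\geq\delta/2$ contribute $\Or(e^{-ct})$ to $|\mu|$.

Among the other pairs there is, for given $v$, at most one of each index, because the index determines $M(p_-)$. From $M(p_-)e^{2\pi\I k/\rho}=M(p_+)$ we get $\|k/\rho\|\leq C(|p_+|^2+|p_-|^2)$. For $k\neq0$ the bound (\ref{eqAmp}) is at most $C|p_+|/|k|$. So the pairs of index $k\neq0$ contribute at most
\begin{equation}
\frac{C\sigma}{|k|}\,e^{-ct\|k/\rho\|^{3/2}}\int|p_+|e^{-ct|p_+|^3}|\dx p_+|\leq\frac{C\e}{|k|}\,e^{-ct\|k/\rho\|^{3/2}}.
\end{equation}

The pairs of index $0$ are the principal ones. Expanding $A(p_-)$ around the zero $p_+$ and using (\ref{eqA2}), we get from (\ref{eqRA})
\begin{equation}
R=1+\eta_0(p_--p_+)+\Or(|p_+|^2).
\end{equation}
Replacing $R$ by $e^{\eta_0(p_--p_+)}$ thus changes $\mu$ by $\Or(\e^2)$ in norm. After this replacement Proposition~\ref{PropLocal} applies, uniformly in $N$ and $L$. The free part is treated as in Section~\ref{SectAsympt}. All the norms involved are bounded, since $\e\ln N\to0$, and (\ref{eqLip}) gives (\ref{eqRational}).
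\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIrr}]
Put $\vartheta=1/\rho$. The Diophantine condition holds for $\rho$ if and only if it holds for $\vartheta$.

(a) Let $\vartheta'=L/N$ be the first convergent of $\vartheta$ with $N\geq t^{10}$. By hypothesis $N\leq Ct^{20}$. We have $|\vartheta-\vartheta'|\leq N^{-2}$ and $\|k\vartheta'\|\geq1/N$ for $1\leq k\leq N/2$. So $\|k\vartheta\|\leq\frac32\|k\vartheta'\|$ for these $k$. By Lemma~\ref{LemSum}, the right side of (\ref{eqRational}) for the density $N/L$ is $\Or(t^{-2/3})$.

Couple the walks defining $H$ at the two densities so that their first $t^2$ steps have the same signs, except with probability $\Or(t^{-1})$. For $0\leq k\leq t^2$ and $j\in\Z$, the numbers $j-k\vartheta$ and $j-k\vartheta'$ have the same sign. So the ladder epochs agree, and are at most $t^2$, except with probability $\Or(t^{-1})$. The two values of $\eta_0$ therefore differ by $\Or(t^{-1})$.

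Relabel the particles so that $n_1=0$. Then $y_k=\lceil\tau-k\vartheta\rceil$ for some real $\tau$, and only the labels $|k|\leq Ct$ matter. Choose $\tau_\pm\in N^{-1}\Z$ with $1/N\leq\pm(\tau_\pm-\tau)\leq2/N$. For these labels,
\begin{equation}
\lceil\tau_--k\vartheta'\rceil\leq y_k\leq\lceil\tau_+-k\vartheta'\rceil.
\end{equation}
Both bounds are translates, in label and position, of the configuration in Proposition~\ref{PropRational}. Their variables $s_k$ and $u_k-u_1$ differ from ours by $\Or(t^{-1})$. Monotonicity in the initial configuration and smoothness of $G_0$ give (\ref{eqRate}).

(b) For $x>1$ let $Z_t(x)=\min_{j\geq0}(\xi_j(t)+jx)$. By (\ref{eqReversal}),
\begin{equation}\label{eqZ}
\Pb(x_n(t)\geq a)=\Pb\big(Z_t(\vartheta)>a+n\vartheta-1\big).
\end{equation}
Let $j_*$ be a minimizer for $x=\vartheta$. We claim that $t^{-2/3}(j_*-\rho^2t)$ is tight.

For $l=-4,-2,1,3$ choose a rational $\vartheta_l$ with denominator $\Or(t^{1/3})$ in the interval $\vartheta+t^{-1/3}[l,l+1]$. For these densities the right side of (\ref{eqRational}) is $\Or(t^{-1/3}\ln t)$. Since (\ref{eqZ}) holds for them too, $t^{-1/3}\big(Z_t(\vartheta_l)-(1-1/\vartheta_l)t\big)$ is tight. The function $Z_t$ is concave and $j_*$ is a supergradient at $\vartheta$. So $j_*$ lies between the slopes of the chords over $[\vartheta_1,\vartheta_3]$ and $[\vartheta_{-4},\vartheta_{-2}]$. Both slopes are $\rho^2t+\Or(t^{2/3})$ in probability, which proves the claim.

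Put $j_0=\lfloor\rho^2t\rfloor$ and fix $b$ such that $\Pb(|j_*-j_0|\leq bt^{2/3})\geq5/6$ for large $t$. Fix $S$ with $F(S)-F(-S)\geq3/4$, and suppose that (\ref{eqRate}) holds for $m=1$. Let $\mathcal I_t$ be the interval of length $2S\sigma$ formed by the values of $a+n\vartheta-1$ with $|s|<S$. These values are dense in it. So on $\mathcal I_t$ the distribution function of $Z_t(\vartheta)$ is within $\Or(t^{-2/3})$ of a function with Lipschitz constant $\Or(t^{-1/3})$, and
\begin{equation}\label{eqHalf}
\Pb\big(Z_t(\vartheta)\in\mathcal I_t,\ |j_*-j_0|\leq bt^{2/3}\big)\geq1/2
\end{equation}
for large $t$.

Now take $q\to\infty$ along a sequence with $\delta_q:=q\|q\vartheta\|^{1/2}\to0$, and choose $t^{1/3}=q\,\delta_q^{-1/2}$. Then $\|q\vartheta\|t^{2/3}=\delta_q$. On the event in (\ref{eqHalf}), $Z_t(\vartheta)$ lies within $b\delta_q/q$ of the lattice $j_0\vartheta+q^{-1}\Z$. Inside $\mathcal I_t$ this set consists of $\Or(qt^{1/3})$ intervals. Its probability is at most
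\begin{equation}
Cqt^{1/3}\Big(\frac{\delta_q}{q\,t^{1/3}}+t^{-2/3}\Big)=C\big(\delta_q+\delta_q^{1/2}\big)\to0,
\end{equation}
which contradicts (\ref{eqHalf}).

(c) If the expansion held, (\ref{eqHalf}) would follow in the same way. On that event $Z_t(\vartheta)$ takes $\Or(t)$ values, so its law has an atom of mass at least $c/t$ in $\mathcal I_t$. By (\ref{eqZ}) and density, no continuous function of $s$ approximates the distribution with error $o(t^{-1})$.
\end{proof}

\appendix
\section{A Diophantine sum}\label{AppSum}

\begin{lem}\label{LemSum}
Suppose $q^2\|q\vartheta\|\geq c_0>0$ for all $q\geq1$, and let $c>0$. For $2\leq N\leq t^{30}$,
\begin{equation}
\sum_{k=1}^N\frac1k\,e^{-ct\|k\vartheta\|^{3/2}}\leq Ct^{-1/3}.
\end{equation}
\end{lem}
\begin{proof}
It suffices to show that, for $0<x\leq1/2$,
\begin{equation}\label{eqBohr}
\sum_{k\leq N,\ \|k\vartheta\|\leq x}\frac1k\leq C(\sqrt x+x\ln N).
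\end{equation}
The lemma then follows by summing over the levels $x=\min\{2^jt^{-2/3},1/2\}$, $j\geq0$.

First let $k,k'<1/(2x)$ be two terms of the sum, and let $l,l'$ be the integers nearest to $k\vartheta,k'\vartheta$. Then $|kl'-k'l|\leq(k+k')x<1$, so $l/k=l'/k'$. All such $k$ are therefore multiples $jq$ of one integer $q$, with $j\|q\vartheta\|\leq x$. This gives $1\leq j\leq xq^2/c_0$. Their contribution is at most $q^{-1}(1+\ln(xq^2/c_0))\leq C\sqrt x$.

Next let $K\geq1/(2x)$, and let $q$ be the largest denominator of a convergent with $q\leq K$. The next denominator exceeds $K$ and is at most $1/\|q\vartheta\|\leq q^2/c_0$. So $q\geq\sqrt{c_0K}$. For $q$ consecutive values of $k$, the points $k\vartheta$ modulo $1$ lie within $1/q$ of $q$ equally spaced points. At most $2xq+3$ of them satisfy $\|k\vartheta\|\leq x$. The range $K\leq k<2K$ thus contributes at most $C(x+K^{-1/2})$. Summing over $K=2^j/(2x)\leq N$ proves (\ref{eqBohr}).
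\end{proof}

\end{document}
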